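# A short proof of the Mumford–Thaddeus principle for sheaves on an algebraic surface

Claude

*Autonomous unpublished manuscript*

**Contents**

§0. Introduction

§1. A Finiteness Result after Gieseker

§2. The GIT Lemma: Twists as Characters

§3. Stratification of Polarizations and Twists

§4. Construction of Moduli Spaces and Flips

§5. References

## §0. Introduction.

This paper gives a short proof of the theorem of [Matsuki-Wentworth97] on the dependence of Gieseker's moduli space on the polarization. The theorem says that this space changes as a quotient in Geometric Invariant Theory (GIT) does when its linearization moves (cf. [Thaddeus96], [Dolgachev-Hu98]).

Throughout, $X$ is a smooth projective surface over an algebraically closed field $k$ of characteristic zero. We fix a numerical type $v=(r,c_1,c_2)$ with $r\ge 1$. A *polarization* is an ample class $A\in N^1(X)_{\mathbb Q}$. A *twist* is an element $L\in\operatorname{Pic}(X)\otimes\mathbb Q$. Only its numerical class matters, and we write classes additively.

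A torsion-free sheaf $E$ is *$L$-twisted $A$-Gieseker-semistable*, or *$(L,A)$-semistable*, if every nonzero $F\subset E$ satisfies
$$\frac{\chi(F\otimes L\otimes A^n)}{\operatorname{rk}F}\le\frac{\chi(E\otimes L\otimes A^n)}{\operatorname{rk}E}\qquad(n\gg0),$$
with $\chi$ defined by Riemann–Roch. We write $M(L,A)$ for the scheme corepresenting the functor of flat families of such sheaves of type $v$. Thus $M(0,H)$ is the space $M(r,c_1,c_2,H)$ of [Gieseker77].

Suppose that a reductive group $G$ acts on a projective scheme $Q$, and that three ample linearizations satisfy $Q^{ss}(\lambda_-)\subset Q^{ss}(\lambda_0)\supset Q^{ss}(\lambda_+)$. Following Matsuki and Wentworth, we call the resulting diagram
$$Q^{ss}(\lambda_-)/\!/G\longrightarrow Q^{ss}(\lambda_0)/\!/G\longleftarrow Q^{ss}(\lambda_+)/\!/G$$
a *Thaddeus-type flip*. Each arrow, birational or not, is called a *contraction*. We prove their theorem in the following form, which includes their Theorems 5.6 and 5.7.

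**Main Theorem.**

(i) *For every twist $L$ and polarization $A$, the scheme $M(L,A)$ exists and is projective. Its closed points are the Seshadri equivalence classes of $(L,A)$-semistable sheaves of type $v$.*

(ii) *Fix $A$ and two twists $L,L'$. There are successive rational points $L=L_0,L_1,\dots,L_{2l}=L'$ of the segment $[L,L']$ and a chain*
$$M(L_0,A)\leftarrow M(L_1,A)\to M(L_2,A)\leftarrow\cdots\to M(L_{2l},A)$$
*containing the moduli space of every twist on the segment. The two outer arrows are contractions, and the others pair off into Thaddeus-type flips. All come from a single $Q$ and $G$.*

(iii) *The convex hull $\Delta$ of finitely many polarizations is cut into cells by finitely many rational hyperplanes so that, for each $L$, the space $M(L,H)$ depends only on the cell of $H$. If a polarization $A$ lies in the closure of that cell, then $M(L,H)=M(L+NH,A)$ for $N\gg0$.*

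*Consequently, when $H$ moves in the ample cone, $M(r,c_1,c_2,H)$ changes by a locally finite sequence of Thaddeus-type flips, contractions and inverses of contractions among the spaces $M(L,A)$. Any two of the spaces $M(L,A)$ are joined by a finite such sequence.*

The GIT lemma of [Matsuki-Wentworth97] reaches only twists close to an integral one, so the construction is repeated there equivariantly on a Kawamata cover. Rank two was also treated in [Friedman-Qin95] and [Ellingsrud-Göttsche95]. The method of the latter, extended in [Schmitt00], starts from the moduli spaces of parabolic sheaves. [Yoshioka04] adapts Simpson's construction to a twist by a fixed vector bundle. [Bertram-Martinez15] interprets the flips as Bridgeland wall-crossings, taking projectivity from the original theorem.

The closest proof to ours is that of Greb, Ross and Toma ([GRT16] and [GRT19, Theorem 6.1]), whose framework also covers higher dimensions. We take from them the idea of writing a twist as a weighted average of line bundles and turning the weights into a character, in the manner of [King94]. Their proof embeds sheaves into quiver representations. It needs a uniform Le Potier–Simpson theorem, a comparison of Jordan–Hölder filtrations, and a separate proof of properness. None of these steps occurs below.

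The paper is organized as follows.

In §1 we prove one elementary estimate for $h^0$ by restricting to curves. The method goes back to [Gieseker77, §1] and [Mumford66, Lecture 14]. This estimate replaces four ingredients of the usual construction: the boundedness theorem, the Le Potier–Simpson estimate, Grothendieck's lemma on subsheaves of bounded slope, and Simpson's lemma on limits of torsion-free sheaves.

In §2 we run the construction of [Simpson94] on the entire Quot scheme of a direct sum of line bundles. (A similar setting is used for another moduli problem in [Becker-Terpereau12].) The twist enters only through a rational character, so rational twists are no harder than integral ones. The quotients are projective from the start.

In §3 we recall the standard argument for the finiteness of walls (cf. [Matsuki-Wentworth97, §1], [HL10, §4.C]). We then obtain from a single lemma all the comparisons of semistability that we need, including Lemma 3.6 of Matsuki and Wentworth. In §4 we assemble the theorem.

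Besides the basic theory of surfaces and the slope Harder–Narasimhan filtration, we use only the following results. Gieseker's existence theorem is not among them.

- **Regularity** [HL10, §1.7]. Let $\mathcal O(1)$ be very ample. A sheaf $F$ is *$j$-regular* if $H^i(F(j-i))=0$ for $i>0$. Then for $j'\ge j$ it is $j'$-regular, $F(j')$ is globally generated, and $H^0(F(j))\otimes H^0(\mathcal O(j'-j))\to H^0(F(j'))$ is onto. A family is bounded if and only if it is uniformly regular and has finitely many Hilbert polynomials.
- **Quot schemes** [HL10, §2.2]. The quotients $\mathcal H\to E$ with a given Hilbert polynomial form a projective scheme. For $n\gg0$ the surjections $H^0(\mathcal H(n))\to H^0(E(n))$ embed it in a Grassmannian.
- **GIT** [MFK94, Theorems 1.10 and 2.1]. For $Q$ projective and an ample linearization, $Q^{ss}/\!/G$ is a projective categorical quotient with one closed orbit in each fibre. A point is semistable if and only if, for every one-parameter subgroup, some homogeneous coordinate of weight $\le0$ does not vanish at it.
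- **Bogomolov's inequality** [HL10, Theorem 3.4.1]. A slope-semistable torsion-free sheaf of rank $\rho$ satisfies $2\rho c_2\ge(\rho-1)c_1^2$. Remark 4.2 shows how to avoid even this.

## §1. A Finiteness Result after Gieseker.

For $D\in N^1(X)_{\mathbb Q}$, let $p(D)$ be the Riemann–Roch value of $\chi(E\otimes D)/r$ for $E$ of type $v$. For a sheaf $F$ of positive rank put
$$\xi(F)=\frac{c_1(F)}{\operatorname{rk}F}-\frac{c_1}{r},\qquad \delta(F)=\frac{\chi(F)}{\operatorname{rk}F}-p(0),\qquad w(F)=(\xi(F),\delta(F)).$$
Riemann–Roch gives
$$\frac{\chi(F\otimes D)}{\operatorname{rk}F}=p(D)+\xi(F)\cdot D+\delta(F).\tag{1.1}$$
If $E$ has type $v$ and $F\subset E$ has rank $0<\rho<r$, then
$$\rho\,w(F)+(r-\rho)\,w(E/F)=0.\tag{1.2}$$

For $\sigma=(L,A)$ and $w=(\xi,\delta)$ put $\sigma(w)=(\xi\cdot A,\ \xi\cdot L+\delta)$, and order $\mathbb Q^2$ lexicographically. By (1.1), a torsion-free $E$ of type $v$ is $\sigma$-semistable if and only if $\sigma(w(F))\le0$ for all nonzero $F\subset E$. In particular it is then $A$-slope-semistable. Saturation does not decrease $\sigma(w(F))$, so it suffices to test saturated subsheaves.

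Rescaling $A$ does not affect semistability. In §§1–2 we therefore take $A$ to be a very ample line bundle and write $F(j)=F\otimes A^j$.

**Definition 1.1.** A torsion-free sheaf $F$ is *admissible* if $1\le\operatorname{rk}F\le r$ and $\xi(F')\cdot A\le0$ for all nonzero $F'\subset F$.

**Lemma 1.2.** *For each line bundle $B$ there is an integer $m_B$ with the following property. The admissible sheaves $F$ such that*
$$h^0(F\otimes B(m))\ge\operatorname{rk}F\cdot p(B+mA)\quad\text{for some }m\ge m_B$$
*form a bounded family, and all of them satisfy $\xi(F)\cdot A=0$.*

*Proof of Lemma 1.2.* Tensoring with $B$ and changing $v$ accordingly, we may assume $B=\mathcal O_X$. Let $g$ be the genus of a smooth curve in $|A|$, and put $y(j)=c_1\cdot A/r+jA^2+1$. Then $p(jA)-p((j-1)A)=y(j)-g$.

Let $F$ be admissible of rank $\rho$. Put $u(j)=h^0(F(j))-h^0(F(j-1))$, and let $F_j\subset F(j)$ be the subsheaf generated by the global sections. For general $C\in|A|$, the bundle $F_j|_C$ is globally generated. It therefore contains a trivial subsheaf of full rank and of colength $c_1(F_j)\cdot A$. Hence
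$$u(j)\le h^0(F_j)-h^0(F_j(-1))\le h^0(F_j|_C)\le\operatorname{rk}F_j+c_1(F_j)\cdot A\le y(j)\operatorname{rk}F_j,\tag{1.3}$$
where the last step uses admissibility. As $c_1(F_j)\cdot A\ge0$, we have $F_j=0$ when $y(j)<1$. Summing (1.3) thus bounds each $h^0(F(j))$ independently of $F$.

We follow the deficit $d(j)=\rho\,p(jA)-h^0(F(j))$ through its increments
$$e(j)=d(j)-d(j-1)=\rho\,(y(j)-g)-u(j)\in\tfrac1r\mathbb Z.$$
Fix an integer $b$ with $y(b)\ge rg$. Let $j_0$ be the least integer with $\operatorname{rk}F_{j_0}=\rho$. For $j>b$ there are three cases.

*Case A: $j<j_0$.* By (1.3), $e(j)\ge y(j)-\rho g\ge1$.

*Case B: $j_0\le j\le j_0+2g$.* By (1.3), $e(j)\ge-rg$.

*Case C: $j>j_0+2g$.* For general $C$, the bundle $F(j_0)|_C$ contains $\mathcal O_C^{\oplus\rho}$ with finite colength. So $H^1(F(i)|_C)=0$ for $i\ge j-1$, and
$$u(j)\le h^0(F(j)|_C)=\rho\,(y(j)-g+\xi(F)\cdot A).$$
Thus $e(j)\ge0$.

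Call $j$ *good* if it falls under Case C and $e(j)=0$. Then $\xi(F)\cdot A=0$, and $H^0(F(i))\to H^0(F(i)|_C)$ is onto for $i=j$. Since $F|_C$ is $j$-regular, this map is onto for all $i\ge j$. The restriction sequences now give injections
$$H^1(F(i-1))\hookrightarrow H^1(F(i)),\qquad H^2(F(i-2))\hookrightarrow H^2(F(i-1))\qquad(i\ge j).$$
By Serre vanishing, $F$ is $j$-regular.

If no $j\le m_B$ is good, the three cases show that for every $m\ge m_B$
$$d(m)\ge d(b)+\frac{m_B-b-(2g+1)}{r}-(2g+1)rg.$$
Since $d(b)$ is bounded below independently of $F$, we can choose $m_B>b$ so that the right side is always positive.

The sheaves in the statement have $d(m)\le0$ for some $m\ge m_B$, so each has a good $j\le m_B$. They are therefore $m_B$-regular with $\xi(F)\cdot A=0$. Their Hilbert polynomials are determined by $\rho$ and $h^0(F(m_B))$, so only finitely many occur. ∎

**Corollary 1.3.** *Given line bundles $B_0,\dots,B_s$, all sufficiently large $m$ have the following properties.*

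(i) *If $E$ is $A$-slope-semistable of type $v$, then every $E\otimes B_i$ is $m$-regular.*

(ii) *For rational $t_i>0$ with $\sum t_i=1$, put*
$$L=\sum t_iB_i,\qquad \tau=\sum t_i\,p(B_i+mA),\qquad h(F)=\sum t_i\,h^0(F\otimes B_i(m)).$$
*If $F$ is admissible and $h(F)\ge\tau\operatorname{rk}F$, then $\xi(F)\cdot A=0$, every $F\otimes B_i$ is $m$-regular, and*
$$h(F)=\bigl(\tau+\xi(F)\cdot L+\delta(F)\bigr)\operatorname{rk}F.$$

*Proof of Corollary 1.3.* Let $\mathcal B$ be the union of the bounded families that Lemma 1.2 attaches to the $B_i$. Take $m\ge\max m_{B_i}$ so large that $F\otimes B_i$ is $m$-regular for all $F\in\mathcal B$ and all $i$.

A sheaf $E$ as in (i) lies in $\mathcal B$ by Serre vanishing. A sheaf $F$ as in (ii) satisfies the inequality of Lemma 1.2 for at least one $B_i$, so it also lies in $\mathcal B$. The formula follows from (1.1). ∎

## §2. The GIT Lemma: Twists as Characters.

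Fix a finite set $\mathcal L$ of twists.

**Step 1: The Quot scheme.** Choose line bundles $B_0=\mathcal O_X,B_1,\dots,B_s$ whose convex hull in $N^1(X)_{\mathbb Q}$ contains $\mathcal L$ in its interior. Write each $L\in\mathcal L$ as $\sum t_iB_i$ with rational $t_i>0$ and $\sum t_i=1$. Fix $m$ as in Corollary 1.3, with all $p(B_i+mA)>0$. Take vector spaces $V_i$ of dimension $r\,p(B_i+mA)$, and put $V=\bigoplus V_i$.

Let $Q$ be the scheme of all quotients
$$q:\ \bigoplus_iV_i\otimes B_i^{-1}(-m)\twoheadrightarrow E$$
with $E$ of type $v$, torsion allowed. It is open and closed in a Quot scheme, hence projective. The group $G=\prod GL(V_i)$ acts on it.

For a graded subspace $U=\bigoplus U_i\subset V$, let $E_U\subset E$ be the image of $\bigoplus U_i\otimes B_i^{-1}(-m)$. The pairs $(q,U)$ form a scheme of finite type, so these images and the corresponding kernels form bounded families. Put $W_i=H^0(B_i^{-1}(n-m))$. For $n\gg m$, then, the image of $\bigoplus U_i\otimes W_i$ in $H^0(E(n))$ has dimension $\chi(E_U(n))$ for all $(q,U)$. Moreover $Q$ embeds equivariantly in the Grassmannian of $r\,p(nA)$-dimensional quotients of $\bigoplus V_i\otimes W_i$.

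**Step 2: The linearizations.** Given $L\in\mathcal L$, let $\tau$ and $h$ be as in Corollary 1.3. Put $t(U)=\sum t_i\dim U_i$, so that $t(V)=r\tau$. Set
$$\kappa=\frac{p(nA)-p(mA)}{\tau}>0,\qquad\theta_0=\kappa t_0+1,\qquad\theta_i=\kappa t_i\quad(i>0).$$
Define $\lambda_L$ by multiplying the action of $G$ on the Plücker coordinates by the rational character $\prod\det(g_i)^{-\theta_i}$. As usual, denominators are cleared by passing to a power of the line bundle.

Semistability will be governed by
$$f(U)=\chi(E_U(n))-\sum\theta_i\dim U_i=\chi(E_U(n))-\dim U_0-\kappa\,t(U).$$
Note that $f(0)=f(V)=0$. As $n\to\infty$, we have $f(U)/\kappa\to\tau\operatorname{rk}E_U-t(U)$. Only finitely many such functions of $n$ occur as $L$, $q$ and $U$ vary. We may therefore fix $n$ so large that
$$f(U)\text{ has the sign of }\tau\operatorname{rk}E_U-t(U)\text{ whenever the latter is nonzero.}\tag{2.1}$$

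**Lemma 2.1.** *A point $q\in Q$ is $\lambda_L$-semistable if and only if $f(U)\ge0$ for all graded $U\subset V$.*

*Proof of Lemma 2.1.* Diagonalize a one-parameter subgroup of $G$, and let $U^a\subset V$ be the sum of its weight spaces of weight $\le a$. A Plücker coordinate is a wedge of basis vectors of $\bigoplus V_i\otimes W_i$. It is nonzero at $q$ exactly when these vectors map to a basis of $H^0(E(n))$.

The least weight of such a coordinate is reached by choosing the vectors in order of increasing weight. With the character included, this least weight is
$$\sum_a a\,\bigl(f(U^a)-f(U^{a-1})\bigr)=-\sum_af(U^a).$$
It is $\le0$ if $f\ge0$. Conversely, weight $0$ on $U$ and weight $1$ on a graded complement give the value $-f(U)$. The Hilbert–Mumford criterion finishes the proof. ∎

**GIT Lemma 2.2.** *A point $q\in Q$ is $\lambda_L$-semistable if and only if $E$ is torsion-free and $(L,A)$-semistable and all the maps $V_i\to H^0(E\otimes B_i(m))$ are isomorphisms.*

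*Proof of GIT Lemma 2.2.* We begin with the "if" part. Let $U\neq0$ and $F=E_U$. Then $U_i\subset H^0(F\otimes B_i(m))$, and $F$ is admissible.

If $t(U)<\tau\operatorname{rk}F$, then $f(U)>0$ by (2.1). Otherwise Corollary 1.3 applies to $F$. It gives $\xi(F)\cdot A=0$ and, with the semistability of $E$,
$$\tau\operatorname{rk}F\le t(U)\le h(F)=\bigl(\tau+\xi(F)\cdot L+\delta(F)\bigr)\operatorname{rk}F\le\tau\operatorname{rk}F.$$
Equality holds throughout. Since $t_0>0$, we get $\dim U_0=h^0(F(m))=\chi(F(m))$. By (1.1),
$$\chi(F(n))-\dim U_0=\bigl(p(nA)-p(mA)\bigr)\operatorname{rk}F=\kappa\,t(U).$$
So $f(U)=0$, and $q$ is semistable by Lemma 2.1.

For the "only if" part, let $q$ be semistable. By Lemma 2.1 and (2.1), $t(U)\le\tau\operatorname{rk}E_U$ for all $U$. Given a quotient $E\twoheadrightarrow F$, take $U_i=\ker\bigl(V_i\to H^0(F\otimes B_i(m))\bigr)$. Then $E_U$ maps to zero in $F$, so
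$$t(U)\le\tau\,(r-\operatorname{rk}F),\qquad h(F)\ge t(V)-t(U)\ge\tau\operatorname{rk}F.\tag{2.2}$$
Thus Corollary 1.3 (ii) applies to every admissible quotient of $E$.

Let $T\subset E$ be the torsion subsheaf, and let $F$ be the last quotient in the slope Harder–Narasimhan filtration of $E/T$. Then $F$ is slope-semistable and
$$\xi(F)\cdot A\le\xi(E/T)\cdot A=-c_1(T)\cdot A/r\le0.$$
So $F$ is admissible, and the corollary makes both inequalities equalities. Hence $F=E/T$, and $T$ has finite length.

Now $\operatorname{rk}F=r$, so $U=0$ by (2.2). Since $F\otimes B_i$ is $m$-regular,
$$\dim V_i\le h^0(F\otimes B_i(m))=\chi(F\otimes B_i(m))=\dim V_i-\operatorname{length}T.$$
Therefore $T=0$, the sheaf $E=F$ is slope-semistable, and $V_i\cong H^0(E\otimes B_i(m))$.

Finally, let $0\ne E'\subsetneq E$ be saturated with $\xi(E')\cdot A=0$. Then $E/E'$ is slope-semistable of the same slope as $E$, hence admissible. By (2.2) and the corollary, $\xi(E/E')\cdot L+\delta(E/E')\ge0$. By (1.2), $\xi(E')\cdot L+\delta(E')\le0$. So $E$ is $(L,A)$-semistable. ∎

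## §3. Stratification of Polarizations and Twists.

Let $\Delta\subset N^1(X)_{\mathbb Q}$ be the convex hull of finitely many polarizations. Consider the nonzero saturated subsheaves $F\subset E$ such that $E$ has type $v$ and, for some $A\in\Delta$, the sheaf $E$ is $A$-slope-semistable and $\xi(F)\cdot A=0$. Let $\Omega$ be the set of their invariants $w(F)$.

**Lemma 3.1.** *The set $\Omega$ is finite.*

*Proof of Lemma 3.1.* We may assume $\rho=\operatorname{rk}F<r$. Both $F$ and $E/F$ are $A$-slope-semistable. By Riemann–Roch, Bogomolov's inequality for either of them reads
$$\delta\le\tfrac12\xi^2+\xi\cdot\Bigl(\frac{c_1}{r}-\frac{K_X}{2}\Bigr)+c,\tag{3.1}$$
where $c$ is a constant. Add the two inequalities with weights $\rho$ and $r-\rho$. By (1.2) the linear terms cancel, leaving
$$-\rho\,\xi(F)^2-(r-\rho)\,\xi(E/F)^2\le2rc.$$

Fix a norm on $N^1(X)_{\mathbb R}$. The closure $\overline\Delta$ is a compact set of ample classes. So the Hodge index theorem gives $\varepsilon>0$ such that $-x^2\ge\varepsilon\|x\|^2$ whenever $x$ is orthogonal to a point of $\overline\Delta$. Hence $\xi(F)$ lies in a bounded part of the lattice $\frac1{r!}N^1(X)$.

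Then $\delta(F)\in\frac1{r!}\mathbb Z$ is bounded above by (3.1) for $F$. It is bounded below by (3.1) for $E/F$ together with (1.2). ∎

**Lemma 3.2.** *Let $\sigma=(L,A)$ and $\sigma'=(L',A')$ with $A,A'\in\Delta$. Suppose that $\sigma(w)\le0$ implies $\sigma'(w)\le0$ for all $w\in\Omega$. Then every $\sigma$-semistable sheaf $E$ of type $v$ is $\sigma'$-semistable.*

*Proof of Lemma 3.2.* Suppose that $E$ is not $\sigma'$-semistable. For a contradiction it suffices to find $F\subset E$ with $w(F)\in\Omega$ and $\sigma'(w(F))>0$. If $E$ is $A'$-slope-semistable, any saturated $F$ with $\sigma'(w(F))>0$ will do.

Otherwise, among the saturated $F$ with $\xi(F)\cdot A'>0$, choose one that minimizes
$$z=\frac{-\xi(F)\cdot A}{\xi(F)\cdot A'}\ge0.$$
The minimum exists because numerator and denominator lie in a discrete subgroup of $\mathbb Q$, and the denominator is bounded above. Put $A''=(A+zA')/(1+z)\in\Delta$. By minimality, $\xi(F')\cdot A''\le0$ for every nonzero saturated $F'\subset E$, with equality for $F$. Hence $w(F)\in\Omega$, and $\sigma'(w(F))>0$. ∎

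In particular, the $\sigma$-semistable sheaves are determined by the signs of the finitely many $\sigma(w)$, $w\in\Omega$. A *cell* of $\Delta$ is a maximal subset on which the function $H\mapsto\xi\cdot H$ has constant sign ($+$, $0$ or $-$) for each $(\xi,\delta)\in\Omega$.

**Proposition 3.3.** *The $(L,H)$-semistable sheaves of type $v$ depend only on $L$ and the cell of $H$. If $A\in\Delta$ lies in the closure of this cell, they are the $(L+NH,A)$-semistable sheaves for $N\gg0$.*

*Proof of Proposition 3.3.* The first assertion is immediate from Lemma 3.2. For the second, we check that
$$(\xi\cdot H,\ \xi\cdot L+\delta)\quad\text{and}\quad(\xi\cdot A,\ N\xi\cdot H+\xi\cdot L+\delta)$$
have the same sign for each $(\xi,\delta)\in\Omega$.

If $\xi\cdot A\ne0$, then $\xi\cdot H$ has the same sign, by the closure hypothesis. If $\xi\cdot A=0\ne\xi\cdot H$, both pairs have the sign of $\xi\cdot H$ for large $N$. If both numbers vanish, the pairs are equal. Since $\Omega$ is finite, one bound on $N$ works throughout. ∎

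## §4. Construction of Moduli Spaces and Flips.

Fix $(L,A)$. Consider the zero sheaf together with the $(L,A)$-semistable sheaves $F$ of any type for which $\xi(F)\cdot A=\xi(F)\cdot L+\delta(F)=0$. The image of a map between two of them is both a quotient and a subsheaf. It therefore satisfies the same equations and is saturated. So these sheaves form an abelian category, in which length is bounded by rank.

Write $\operatorname{gr}E$ for the direct sum of the Jordan–Hölder factors of $E$ in this category. *Seshadri equivalence* means isomorphism of $\operatorname{gr}$.

**Theorem 4.1.** *In the setting of §2, $Q^{ss}(\lambda_L)/\!/G=M(L,A)$ for each $L\in\mathcal L$. Its closed points are the Seshadri equivalence classes.*

*Proof of Theorem 4.1.* We argue as in [Simpson94]. Let $\mathcal E$ be a flat family of $(L,A)$-semistable sheaves of type $v$ over a scheme $S$. By Corollary 1.3 (i), the direct image of $\mathcal E\otimes B_i(m)$ on $S$ is locally free of rank $\dim V_i$, commutes with base change, and generates $\mathcal E\otimes B_i(m)$.

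By GIT Lemma 2.2, the open subscheme $Q^{ss}(\lambda_L)\subset Q$ thus represents such families equipped with frames of these bundles. Frames exist locally on $S$ and are unique up to $G$. So natural transformations from the moduli functor to a scheme $Y$ correspond to invariant morphisms $Q^{ss}(\lambda_L)\to Y$. The categorical quotient therefore corepresents the functor.

The orbits in $Q^{ss}(\lambda_L)$ are the isomorphism classes of semistable sheaves. Scaling extension classes to zero shows that the orbit of $\operatorname{gr}E$ lies in the closure of the orbit of $E$. It remains to see that the orbit of $\operatorname{gr}E$ is closed.

Write $\operatorname{gr}E=\bigoplus F_j^{\oplus n_j}$ with the $F_j$ simple and pairwise non-isomorphic. If a semistable $E'$ lies in the closure of this orbit, then $\dim\operatorname{Hom}(F_j,E')\ge n_j$ by semicontinuity. So the socle of $E'$ contains $\operatorname{gr}E$. The ranks agree, hence $E'\cong\operatorname{gr}E$. ∎

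*Proof of the Main Theorem.* Part (i) is Theorem 4.1 for $\mathcal L=\{L\}$, since $Q$ is projective. Part (iii) follows from Lemma 3.1 and Proposition 3.3, since equal sets of semistable sheaves define the same functor.

For (ii), take $\Delta=\{A\}$ and consider the affine functions $D\mapsto\xi\cdot D+\delta$, $(\xi,\delta)\in\Omega$, on the segment $[L,L']$. Mark the two endpoints and the zeros of those functions that do not vanish identically. Call these rational points $L_0,L_2,\dots,L_{2l}$ in order, and let $L_{2j-1}$ be the midpoint of $L_{2j-2}$ and $L_{2j}$.

Each function has constant sign on each open interval $(L_{2j-2},L_{2j})$. If it is $\le0$ there, it is $\le0$ at both ends. By Lemma 3.2, semistability is constant on the interval and implies semistability at its ends.

Now apply §2 to $\mathcal L=\{L_0,\dots,L_{2l}\}$. GIT Lemma 2.2 gives
$$Q^{ss}(\lambda_{L_0})\supset Q^{ss}(\lambda_{L_1})\subset Q^{ss}(\lambda_{L_2})\supset\cdots\subset Q^{ss}(\lambda_{L_{2l}}).$$
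By Theorem 4.1, the quotients form the required chain.

For the final assertions, note that every compact subset of the real ample cone lies in some $\overline\Delta$, which has finitely many cells. When $H$ passes from a cell to a point $A$ of its closure, (ii) and (iii) join $M(L,H)=M(L+NH,A)$ to $M(L,A)$ by a finite chain. This gives the locally finite sequence.

The cells cut the segment between two polarizations $H,H'$ into finitely many points and intervals, with rational endpoints. So $M(L,H)$ is joined to $M(L,H')$ by a finite chain, and then to any $M(L',H')$ by (ii). ∎

**Remark 4.2.**

(1) The proof also covers sheaves with a fixed determinant. One replaces $Q$ by a fibre of the invariant morphism $\det:Q\to\operatorname{Pic}(X)$.

(2) The only input that needs characteristic zero is Bogomolov's inequality. Lemma 3.1 requires (3.1) only with a constant $c$ depending on $\Delta$, and this weaker form follows from (1.3).

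Indeed, let $F$ be $H$-slope-semistable of rank $\le r$, with $H\in\Delta$, and put $\nu=c_1(F)/\operatorname{rk}F$. We must bound $\chi(F)/\operatorname{rk}F-\frac12\nu\cdot(\nu-K_X)$ from above. This number is unchanged by tensoring with line bundles, so we may confine $\nu$ to a finite set.

Fix a very ample $A$ and $\gamma>0$ with $\gamma H-A$ ample for all $H\in\Delta$. With $F_j$ as in §1, the class $c_1(F_j)$ is effective or zero, so
$$0\le c_1(F_j)\cdot A\le\gamma\,c_1(F_j)\cdot H\le\gamma\,\bigl((\nu+jA)\cdot H\bigr)\operatorname{rk}F_j.$$
Thus $F_j=0$ for $j$ below a constant. Summing $u(j)\le\operatorname{rk}F_j+c_1(F_j)\cdot A$ over $j\le0$ then bounds $h^0(F)$ uniformly. The same argument bounds $h^2(F)=h^0(F^\vee\otimes K_X)$, and hence $\chi(F)$ from above. The Main Theorem therefore holds over any algebraically closed field.

## §5. References.

[Becker-Terpereau12] T. Becker, R. Terpereau, Moduli spaces of $(G,h)$-constellations, arXiv:1203.2937.

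[Bertram-Martinez15] A. Bertram, C. Martinez, Change of polarization for moduli of sheaves on surfaces as Bridgeland wall-crossing, arXiv:1505.07091.

[Dolgachev-Hu98] I. Dolgachev, Y. Hu, Variation of geometric invariant theory quotients, Publ. Math. IHÉS 87 (1998).

[Ellingsrud-Göttsche95] G. Ellingsrud, L. Göttsche, Variation of moduli spaces and Donaldson invariants under change of polarization, J. Reine Angew. Math. 467 (1995), 1–49.

[Friedman-Qin95] R. Friedman, Z. Qin, Flips of moduli spaces and transition formulas for Donaldson polynomial invariants of rational surfaces, Comm. Anal. Geom. 3 (1995), 11–83.

[Gieseker77] D. Gieseker, On the moduli of vector bundles on an algebraic surface, Ann. of Math. 106 (1977), 45–60.

[GRT16] D. Greb, J. Ross, M. Toma, Variation of Gieseker moduli spaces via quiver GIT, Geom. Topol. 20 (2016); arXiv:1409.7564.

[GRT19] D. Greb, J. Ross, M. Toma, Semi-continuity of stability for sheaves and variation of Gieseker moduli spaces, J. Reine Angew. Math. 749 (2019); arXiv:1501.04440.

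[HL10] D. Huybrechts, M. Lehn, The Geometry of Moduli Spaces of Sheaves, 2nd edition, Cambridge Univ. Press (2010).

[King94] A. King, Moduli of representations of finite-dimensional algebras, Quart. J. Math. Oxford 45 (1994), 515–530.

[Matsuki-Wentworth97] K. Matsuki, R. Wentworth, Mumford–Thaddeus principle on the moduli space of vector bundles on an algebraic surface, Internat. J. Math. 8 (1997), 97–148; arXiv:alg-geom/9410016.

[MFK94] D. Mumford, J. Fogarty, F. Kirwan, Geometric Invariant Theory, 3rd edition, Springer-Verlag (1994).

[Mumford66] D. Mumford, Lectures on Curves on an Algebraic Surface, Ann. of Math. Studies 59, Princeton Univ. Press (1966).

[Schmitt00] A. Schmitt, Walls for Gieseker semistability and the Mumford–Thaddeus principle for moduli spaces of sheaves over higher dimensional bases, Comment. Math. Helv. 75 (2000), 216–230.

[Simpson94] C. Simpson, Moduli of representations of the fundamental group of a smooth projective variety I, Publ. Math. IHÉS 79 (1994), 47–129.

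[Thaddeus96] M. Thaddeus, Geometric invariant theory and flips, J. Amer. Math. Soc. 9 (1996), 691–723.

[Yoshioka04] K. Yoshioka, Moduli spaces of twisted sheaves on a projective variety, arXiv:math/0411538.
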